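\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\CUE}{CUE}
\DeclareMathOperator{\CPE}{CPE}
\DeclareMathOperator{\tr}{tr}

\title{Largest Spectral Gaps of Tensor Products\\ of Random Unitary Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest level spacings of a tensor product of $M$ independent Haar unitary matrices of size $N$. After subtraction of $\log N^M$ they converge to a Poisson process with intensity $e^{-y}\dd y$, both when $M\ge2$ is fixed and $N\to\infty$, and when $N\ge3$ is fixed and $M\to\infty$. In particular the largest spacing has Gumbel fluctuations. The second result extends to factors of unequal bounded sizes, provided that a sufficiently large constant number of them have size at least three. It fails when all factors have size two.
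\end{abstract}

\section{Introduction}

The spectrum of a generic quantum system with many conserved quantities is expected to look like a sample of independent points \cite{BT}. A simple system of this kind consists of $M$ chaotic subsystems that do not interact. Its evolution operator is $U=U_1\otimes\dots\otimes U_M$, and each factor is modelled by a matrix from the circular unitary ensemble (CUE) of size $N$.

Tkocz, Smaczy\'nski, Ku\'s, Zeitouni and \.Zyczkowski \cite{TSKZZ} proved that the spectrum of $U$ is asymptotically Poissonian in an arc of a bounded number of mean spacings, if $M=2$ and $N\to\infty$ or if $N=2$ and $M\to\infty$. Tkocz \cite{Tk} treated two factors of different sizes. These results concern typical spacings. Since the $N^M$ eigenphases are determined by only $NM$ random numbers, it is not clear that the Poisson model also predicts events that happen once in the whole spectrum. Smaczy\'nski, Tkocz, Ku\'s and \.Zyczkowski \cite{STKZ} tested this numerically. They found that the smallest spacing can deviate from the Poisson prediction, while the largest appears to follow the Gumbel law, both for two large factors and for many qubits. They asked for analytical proofs.

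Here we find the joint limit law of the largest spacings for any fixed number of large factors, and for many factors of any fixed size $N\ge3$. In the second case we also show that the spacings of a single typical matrix follow the exponential law, with small relative error, throughout their range. Products consisting only of qubits have an additional symmetry, and for them the question of \cite{STKZ} remains open.

Section \ref{sec:results} contains the definitions, the two theorems and a discussion of the method. Theorem \ref{thm.large} is proved in Section \ref{sec:large}. Section \ref{sec:many}, the main part of the paper, proves Theorem \ref{thm.many}.

\section{Largest spacings for tensor products of random unitary matrices}\label{sec:results}

\subsection{Background and basic definitions}

We measure phases in units of $2\pi$, so that they lie in $\T=\R/\Z$. Lebesgue measure and cardinality are both denoted by $|\cdot|$, the distance to $0$ in $\T$ by $\|\cdot\|$, and $[N]=\{1,\dots,N\}$.

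A $\mathbf{CUE_N}$ matrix is a Haar distributed element of $U(N)$. A matrix from the \textbf{circular Poisson ensemble} $\CPE_N$ has independent uniform eigenphases. We list eigenphases in random order and use the following standard facts about $\CUE_N$, see \cite{AGZ,Me}. The joint density of the eigenphases is a trigonometric polynomial of degree less than $N$ in each variable. They form a determinantal process with kernel $S_N(x-y)$, where $S_N(x)=\sin(\pi Nx)/\sin(\pi x)$, and the $k$-th joint intensity is at most $N^k$. Finally, for bounded $F\ge0$, Heine's identity and Hadamard's inequality give
\begin{equation}\label{eq.heine}
\E\prod_{a=1}^NF(\theta_a)=\det\big[\widehat F(k-l)\big]_{k,l=1}^N\le\Big(\int_\T F\Big)^N .
\end{equation}

Let $U_i$, $i\in[M]$, be independent $\CUE_{N_i}$ matrices with eigenphases $\theta_{i,a}$, $a\in[N_i]$, and put
\[
D=N_1\cdots N_M,\qquad L=\log D .
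\]
We call the index $i$ a \textbf{site} and an element $\sigma$ of $\prod_i[N_i]$ a \textbf{label}. A label is identified with the vector with entries $\sigma_{i,a}=\1\{\sigma_i=a\}$. The eigenphases, or \textbf{levels}, of $U=U_1\otimes\dots\otimes U_M$ are then the $D$ points $\sigma\cdot\theta\in\T$. They cut the circle into $D$ gaps. The lengths of the gaps multiplied by $D$ are the \textbf{spacings}
\[
s_1\ge s_2\ge\dots\ge s_D ,
\]
which have mean $1$. We say that \textbf{the largest spacings are asymptotically Poissonian} if $\sum_k\delta_{s_k-L}$ converges to the Poisson process with intensity $e^{-y}\dd y$, in the sense that
\begin{equation}\label{eq.poisson}
\E\exp\Big(-\sum_k\psi(s_k-L)\Big)\longrightarrow\exp\Big(-\int_\R(1-e^{-\psi(y)})e^{-y}\dd y\Big)
\end{equation}
for every bounded continuous $\psi\ge0$ vanishing on some half-line $(-\infty,y_0]$. This is the classical behaviour of $\CPE_D$.

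\subsection{Statement of results}

\subsubsection{$M$ fixed, $N$ large}

\begin{thm}\label{thm.large}
Fix $M\ge2$ and let $N_1=\dots=N_M=N\to\infty$. Then the largest spacings are asymptotically Poissonian.
\end{thm}

\subsubsection{$N$ bounded, $M$ large}

\begin{thm}\label{thm.many}
For every $N_0\ge3$ there is $j_0$ with the following property. Let $M\to\infty$, let $2\le N_i\le N_0$ for all $i$, and suppose that $N_i\ge3$ for at least $j_0$ sites. Then:
\begin{itemize}
\item[(a)] the largest spacings are asymptotically Poissonian;
\item[(b)] for every $s=s(M)\ge0$ with $L-s\to\infty$,
\[
\frac{|\{k:s_k>s\}|}{De^{-s}}\longrightarrow1\qquad\text{in probability.}
\]
\end{itemize}
\end{thm}

By (a), the range of $s$ in (b) cannot be enlarged. Since \eqref{eq.poisson} implies that the number of spacings above $L+y$ converges to a Poisson variable with mean $e^{-y}$, we obtain the following.

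\begin{cor}\label{cor.gumbel}
Consider $\CUE_N^{\otimes M}$, where either $M\ge2$ is fixed and $N\to\infty$, or $N\ge3$ is fixed and $M\to\infty$. For all $k\ge1$ and $y\in\R$,
\[
\Pb(s_k\le M\log N+y)\longrightarrow e^{-e^{-y}}\sum_{l=0}^{k-1}\frac{e^{-ly}}{l!}.
\]
\end{cor}

For $M=2$ and $k=1$ this is the Gumbel law observed in \cite{STKZ}. For comparison, the largest spacings of a single $\CUE_D$ matrix are of order $\sqrt L$ \cite{BB,FW}.

\subsection{Discussion}

Some factors of size at least three are needed in Theorem \ref{thm.many}(a). If all $N_i=2$, the spectrum is invariant under the reflection $x\mapsto\sum_i(\theta_{i,1}+\theta_{i,2})-x$. All but at most two spacings then come in equal pairs, so \eqref{eq.poisson} is false. We expect that $s_1-\log(D/2)$ has a Gumbel limit in that case, but we do not prove it. Nor do we treat $N$ and $M$ growing together.

The difficulty in Theorem \ref{thm.many} is a shortage of randomness. An arc of $L$ mean spacings is empty with probability about $1/D$. Computing such probabilities by inclusion--exclusion requires very precise control of tuples of order $L$ levels, and the model has only order $L$ free parameters. The same obstacle appears in the problem of covering a group by random subset sums \cite{ER,EH}. There Ma and Tang \cite{MT} obtained Poisson estimates for missing a point of $\Z/p\Z$ when the mean number of representations is $(\log p)^\alpha$, $\alpha<1/2$. For random lattices, the sieve of Schmidt \cite{Sch} and its variant by Klartag \cite{Kl} reach volumes up to a small multiple of the dimension.

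Our proof has three steps. First, a sieve handles arcs of $\delta L$ mean spacings for a small $\delta$. It follows Schmidt in retaining only nearly independent tuples, and it uses rank estimates related to those of \cite{TSKZZ,Od}. Second, we pass from $\delta L$ to $L$. Averaging a second moment over one site of size $N$ turns it into an $N$-th moment for a system in which that site has size two. For $N\ge3$ this lowers the number of levels by the factor $2/N$, and we show that the step can be repeated with no loss in the exponent. Doubling of this kind is familiar from counting lemmas for pseudorandom hypergraphs \cite{Go,CFZ}. This yields only two moments. In the third step we identify the limit from its invariance under a small Gaussian perturbation of the phases, an idea due to Liggett \cite{Li} and used for extremal processes by Biskup and Louidor \cite{BL}.

\section{Tensor product of a fixed number of large unitary matrices}\label{sec:large}

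In this section $D=N^M$ and $D'=N^{M-1}$. We begin with a regularity property of the first $M-1$ factors.

\begin{lm}\label{lm.regular}
With probability tending to one, the levels of $U_1\otimes\dots\otimes U_{M-1}$ satisfy:
\begin{itemize}
\item[(i)] every arc of length $4L/D$ contains $(\sigma-\tau)\cdot\theta$ for at most $D'N^{-1/2}$ pairs $\sigma\ne\tau$;
\item[(ii)] every arc of length $1/N$ contains at most $D'N^{-1/2}$ levels.
\end{itemize}
\end{lm}

\begin{proof}
Fix an arc of length $8L/D$ and an integer $q>2M$. Expand the $q$-th moment of the number of pairs in (i) as a sum over sequences of $q$ pairs. Each term involves at most $2q$ phases from each site, and these have bounded joint density, so up to a constant we may take them independent and uniform.

Call a pair in the sequence fresh if $\sigma-\tau$ has a nonzero entry at a phase not used by earlier pairs. The fresh differences are linearly independent. Hence each fresh pair contributes at most $D'^2\cdot8L/D=8LN^{M-2}$. A pair that is not fresh uses old phases wherever $\sigma$ and $\tau$ differ, so it has $O(N^{M-2})$ choices. The moment is therefore $O((LD'/N)^q)$. Markov's inequality and a union bound over $D$ arcs give (i).

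The number of eigenphases of $U_1$ in an arc of length $2/N$ has $q$-th factorial moment at most $2^q$. So with probability tending to one no arc of length $1/N$ contains more than $N^{1/2}$ of them, which implies (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.large}]
Condition on the first $M-1$ factors, assume (i) and (ii), and let $\Sigma$ be their set of levels. Fix $k$, and let $I_1,\dots,I_k$ be disjoint arcs of length at most $2L/D$ and total length $\ell/D$. They contain no level of $U$ exactly when $U_M$ has no eigenphase in $E=\bigcup_l(I_l-\Sigma)$. By (i), $N|E|=\ell+O(LN^{-1/2})$. By (ii), $E$ meets each arc of length $1/N$ in measure $O(LN^{-3/2})$. Since $S_N(x)^2\le CN^2/(1+N^2\|x\|^2)$, the positive operator $\mc S$ on $L^2(E)$ with kernel $S_N$ satisfies
\[
\tr\mc S=N|E|,\qquad\tr\mc S^2=O(|E|\,LN^{1/2})=O(L^2N^{-1/2}).
\]
The arcs are therefore all empty with probability
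\begin{equation}\label{eq.voidlarge}
\det(1-\mc S)=e^{-\ell}\big(1+O(L^2N^{-1/2})\big).
\end{equation}

Put $\eta=1/\lceil L\rceil$ and take the grid of mesh $\eta/D$. For $y\in\R$ let $s(y)$ be $L+y$ rounded to a multiple of $\eta$. Call a grid point $x$ $y$-marked if $[x,x+s(y)/D)$ contains no level and $[x-\eta/D,x)$ contains a level. The $y$-marked points correspond bijectively to a set of gaps. This set includes all gaps with spacing above $L+y+2\eta$ and none with spacing below $L+y-2\eta$.

Fix $y_1,\dots,y_k$. If distinct points $x_l$ are $y_l$-marked, then the arcs $[x_l-\eta/D,x_l+s(y_l)/D)$ are disjoint. There are $(1+o(1))(D/\eta)^k$ tuples with disjoint arcs. By \eqref{eq.voidlarge} and inclusion--exclusion, each is marked with probability
\[
\big((1-e^{-\eta})^k+O(L^2N^{-1/2})\big)\prod_le^{-s(y_l)}=(1+o(1))(\eta/D)^k\prod_le^{-y_l}.
\]
Thus the $k$-th factorial moment measure of the points $s_i-L$ gives mass $\prod_le^{-y_l}+o(1)$ to $\prod_l(y_l,\infty)$, uniformly in the conditioning. The method of moments yields \eqref{eq.poisson}.
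\end{proof}

\section{Tensor product of many unitary matrices of bounded size}\label{sec:many}

From now on $2\le N_i\le N_0$ and $M$ is large, so $L$ is of order $M$. For a random $X\ge0$ and a deterministic $Y$ we write $X\prec Y$ if $\Pb(X>D^aY)\to0$ for every $a>0$. By Markov's inequality, $X\prec Y$ holds as soon as it holds for some conditional expectation of $X$.

\subsection{Short arcs}

In this subsection each site may be either CUE or CPE, and all sites may have size two. The density of a site is at most $\rho=N_0^{N_0}$. For linearly independent integer vectors $w_1,\dots,w_d$ we have
\begin{equation}\label{eq.indep}
\Pb(w_l\cdot\theta\in E_l\text{ for all }l)\le\rho^d\prod_l|E_l| .
\end{equation}
Indeed, the vectors remain independent on some set of at most $d$ sites, and we may condition on the others. We also recall that a subspace of dimension $d$ contains at most $2^d$ labels.

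Fix $0<\e\le1/100$ and choose $0<\eta<1/4$ such that
\begin{equation}\label{eq.eta}
2\sum_{l\le\eta M}\binom MlN_0^{2l}\le D^\e .
\end{equation}
Two distinct labels $\sigma,\tau$ are \emph{close} if they agree at $(1-\eta)M$ or more sites. They are \emph{opposite} if they differ at $(1-\eta)M$ or more sites of size two. In either case we call them \emph{related}. Let $\Delta$ consist of the sums $\sigma+\tau$ of opposite labels and of one of the two differences $\pm(\sigma-\tau)$ of each close pair, chosen so that $\Delta\cap(-\Delta)=\emptyset$. Then $|\Delta|\le D^\e$, and any two vectors of $\Delta$ are linearly independent. Each $\kappa\in\Delta$ satisfies $\kappa_{i,1}=\kappa_{i,2}$ outside a set $P(\kappa)$ of at most $\eta M$ sites.

The \emph{core} of a finite family of vectors consists of the members that lie in the span of the other members.

\begin{lm}\label{lm.labels}
There are integers $k$ and $m_0$, depending only on $N_0$ and $\eta$, such that the following holds for independent uniform labels $\sigma^1,\dots,\sigma^d$, where $d\le M/4$.
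\begin{itemize}
\item[(a)] Let $P$ be a set of at most $M/4$ sites. Call the tuple $P$-flat if some real linear combination $w$ of its members, with at least $k$ nonzero coefficients, has $w_{i,1}-w_{i,2}\in\Z\cap[-2N_0,2N_0]$ for all $i\notin P$. This has probability at most $D^{-3}$.
\item[(b)] Call the tuple rich if it is a maximal linearly independent subset of a set of labels whose core has at least $m_0-1$ elements. Call it very rich if that set can be chosen without related pairs. These events have probabilities at most $D^{-1+2\e}$ and $2D^{-3}$ respectively.
\end{itemize}
\end{lm}

\begin{proof}
(a) The vectors $z_i=(\sigma^a_{i,1}-\sigma^a_{i,2})_{a\le d}$ are independent and have independent entries. If $\xi\in\R^d$ has at least $k$ nonzero entries, the Kolmogorov--Rogozin inequality \cite{Ro} bounds every atom of $\xi\cdot z_i$ by $C(N_0)k^{-1/2}$.

Suppose that $\xi$ witnesses flatness. Choose a set $Q$ of at most $d$ sites outside $P$ whose vectors $z_i$ span all $z_i$, $i\notin P$. Given $Q$, the vectors $(z_i)_{i\in Q}$ and the values $(\xi\cdot z_i)_{i\in Q}$, select by a fixed rule a vector $\xi'$ that has at least $k$ nonzero entries and gives the same values. Then $\xi'\cdot z_i=\xi\cdot z_i$ also at the $M/2$ or more sites outside $P\cup Q$. A union bound over $Q$ and all the values gives probability at most $2^M(4N_0+1)^M(Ck^{-1/2})^{M/2}$. This is at most $D^{-3}$ for large $k$.

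(b) Choose $t$ with $(1-1/N_0)^{\eta t}\le N_0^{-4}$, and put $m_0=2^{kt}+1$. Suppose that the tuple is rich and not $\emptyset$-flat. Every other label of the witnessing set is then a combination of fewer than $k$ of the $\sigma^a$. By Cramer's rule the coefficients lie in a finite set depending only on $k$. The core lies in the span of the $\sigma^a$ that occur in these combinations, so at least $kt$ of them occur. We can therefore select greedily labels
\[
\tau^l=c_l\sigma^{a_l}+w^l,\qquad l=1,\dots,t,
\]
of the witnessing set, where $c_l\ne0$, the vector $w^l$ is a nontrivial combination of members other than $\sigma^{a_l}$, and $\sigma^{a_l}$ does not occur in the earlier combinations. There are $M^{O(1)}$ choices of indices and coefficients. Fix one.

Call a site $i$ safe for $l$ if the $i$-th block of $c_l\sigma^{a_l}+w^l$ is a standard basis vector for every value of $\sigma^{a_l}_i$. Given all labels except $\sigma^{a_l}$, if more than $\eta M$ sites are unsafe, then $\tau^l$ is a label with probability at most $(1-1/N_0)^{\eta M}$. So the case that every $l$ has more than $\eta M$ unsafe sites has probability at most $D^{-4}$.

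Comparing two values of $\sigma_i^{a_l}$ shows that at a safe site either $c_l=1$ and $w^l_i=0$, or $c_l=-1$, $N_i=2$ and $w^l_i=(1,1)$. Hence, if some $l$ has at most $\eta M$ unsafe sites, then $\tau^l$ and $\sigma^{a_l}$ are related. This proves the bound for very rich tuples. In the same case one of the labels occurring in $w^l$ is determined by the others at all but $\eta M$ sites. By \eqref{eq.eta} this has probability at most $D^{-1+\e}$, which proves the bound for rich tuples.
\end{proof}

A \emph{window} is a family $I=(I_\sigma)$ of subsets of $\T$ indexed by the labels. We put
\[
F_I=\prod_\sigma\1\{\sigma\cdot\theta\notin I_\sigma\},\qquad q_I=\prod_\sigma(1-|I_\sigma|),\qquad f_I(x)=F_{x+I}/q_I .
\]
The next lemma says that a product of many centred variables $F_I-q_I$ has a very small mean. It is important that $\delta$ does not depend on $m$.

\begin{lm}\label{lm.sieve}
There are $0<\delta\le\e/4$ and $m_1$, depending only on $N_0$ and $\e$, with the following property. Fix $m\ge m_1$. Let $J_1,\dots,J_m$ be disjoint sets of total measure at most $\delta L/D$, and let $I^b$ be windows with $I^b_\sigma\subset J_b$. Let $E_\kappa$, $\kappa\in\Delta$, be sets of measure at most $L^2/D$. Suppose that on the event
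\[
\mc N=\{\kappa\cdot\theta\notin E_\kappa\text{ for all }\kappa\in\Delta\}
\]
no two of the labels $\sigma$ with $\sigma\cdot\theta\in\bigcup_bI^b_\sigma$ are related. Then, for $M\ge M(N_0,\e,m)$,
\[
\Big|\E\,\1_{\mc N}\prod_{b=1}^m(F_{I^b}-q_{I^b})\Big|\le D^{-2+5\e}.
\]
\end{lm}

\begin{proof}
Put $m_1=m_0+k$, $\Lambda=\delta L$ and $r=\lfloor\delta_1M\rfloor$. In this proof $\lesssim$ hides a factor $C^r$ with $C=C(N_0,\e)$. We choose $\delta_1<1/4$ so that all these factors are at most $D^\e$. We then choose $\delta$ so small that $\Lambda\le r$ and
\begin{equation}\label{eq.tail}
\sum_{d\ge r/2}\Lambda^d/d!\le D^{-3}.
\end{equation}

A \emph{particle} is a pair $e=(\sigma,b)$. Put $X_e=\1\{\sigma\cdot\theta\in I^b_\sigma\}$ and $p_e=|I^b_\sigma|$, and write $X_S$, $p_S$ for products over a set $S$ of particles. Independence, bases and cores of sets of particles refer to their families of labels. The numbers $p_e$ with a given label sum to at most $\Lambda/D$. Hence, for any symmetric property $\mc Q$ of tuples of labels,
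\begin{equation}\label{eq.bases}
\sum_{\substack{B\text{ independent}\\ |B|\le r,\ B\text{ has }\mc Q}}p_B\le\sum_{d\le r}\frac{\Lambda^d}{d!}\,\Pb\big((\sigma^1,\dots,\sigma^d)\text{ has }\mc Q\big).
\end{equation}

The product in the lemma equals
\[
\Phi=\sum_Sc(S)X_S,\qquad c(S)=(-1)^{|S|}\prod_{b\text{ not occurring in }S}(1-q_{I^b}).
\]
If some index $b$ does not occur in $S_0$, then summing over the particles with that index gives
\begin{equation}\label{eq.cancel}
\sum_{S\supset S_0}c(S)p_{S\setminus S_0}=0 .
\end{equation}
Call $S$ \emph{admissible} if $|S|\le r$ and its core has at most $m_0$ elements. Subsets of admissible sets are admissible, and at most $(m2^r+1)^{m_0}\lesssim1$ admissible sets have a given basis. Let $\Psi$ be the part of the sum $\Phi$ over admissible sets, and let $n$ be the number of $\kappa$ with $\kappa\cdot\theta\in E_\kappa$. Then
\begin{equation}\label{eq.three}
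|\E\,\1_{\mc N}\Phi|\le\E\,\1_{\mc N}|\Phi-\Psi|+\E\,n(n-1)|\Psi|+|\E\,(1-n)\Psi| .
\end{equation}

\paragraph*{The first term.}
Let $\mc P=\{e:X_e=1\}$. Its labels are distinct, because the $J_b$ are disjoint. If $\mc P$ is admissible, then $\Phi=\Psi$. Otherwise either $\mc P$ has rank at least $r/2$, or it has smaller rank and, on $\mc N$, all its bases are very rich. In both cases every independent subset of $\mc P$ of size at most $r$ extends to an independent $B\subset\mc P$, $|B|\le r$, which has size at least $r/2$ or is very rich. So $|\Phi-\Psi|$ is $\lesssim$ the number of such $B$. By \eqref{eq.indep}, \eqref{eq.tail}, \eqref{eq.bases} and Lemma \ref{lm.labels}(b), the first term is $\lesssim D^{-3}$.

\paragraph*{The second term.}
We have $|\Psi|\lesssim\sum_BX_B$, the sum being over independent $B$ with $|B|\le r$. Fix $\kappa\ne\kappa'$. Removing at most two particles from $B$ leaves a set $B'$ that is independent together with $\kappa,\kappa'$ and, with them, spans $B$. Each $B'$ arises from $\lesssim1$ sets $B$. By \eqref{eq.indep} and \eqref{eq.bases}, the second term is $\lesssim|\Delta|^2L^4D^{-2}$.

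\paragraph*{The third term.}
Let $G=1$ and $P=\emptyset$, or $G=\1\{\kappa\cdot\theta\in E_\kappa\}$ and $P=P(\kappa)$. It is enough to prove $|\E\,G\Psi|\lesssim L^2D^{-2+2\e}$. With $\mu(S_0)=\E\,G\prod_{e\in S_0}(X_e-p_e)$ we have
\begin{equation}\label{eq.expand}
\E\,G\Psi=\sum_{S_0\text{ admissible}}\mu(S_0)\sum_{S\supset S_0\text{ admissible}}c(S)p_{S\setminus S_0}.
\end{equation}
Fix a basis $B_0$ of each $S_0$. Bounding $|X_e-p_e|$ by $X_e+p_e$ on $B_0$ and by $1$ elsewhere gives $|\mu(S_0)|\lesssim p_{B_0}$. If $S_0$ contains two particles $e,e'$ with the same label, we choose $B_0\ni e$ and retain the factor of $e'$ as well. Since $X_eX_{e'}=0$, this gives
\begin{equation}\label{eq.repeat}
|\mu(S_0)|\lesssim p_{B_0}\,L/D .
\end{equation}

Suppose that $|S_0|\ge m_1$ and $\mu(S_0)\ne0$. Every frequency $w$ in the Fourier series of $G$ times the density of $\theta$ satisfies $|w_{i,1}-w_{i,2}|\le2N_0$ for $i\notin P$. Approximate each $X_e-p_e$ by its Fej\'er means, which have no constant term. We see that some such $w$ is a combination of the labels of $S_0$ with all coefficients nonzero. Rewriting it in the basis $B_0$ does not change the $k$ or more coefficients outside the core. So $B_0$ is $P$-flat, and by \eqref{eq.bases} and Lemma \ref{lm.labels}(a) these $S_0$ contribute $\lesssim D^{-3}$.

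If $|S_0|<m_1$, then by \eqref{eq.cancel} we may replace the inner sum in \eqref{eq.expand} by minus the sum over non-admissible $S\supset S_0$. The sets with $|S|>r$ contribute $\lesssim D^{-3}$ in total, by \eqref{eq.tail}. For the remaining $S$, extend $B_0$ to a basis $B$ of $S$ and put $S'=S\setminus(S_0\cup B)$. The set $S'$ is nonempty, as otherwise $S$ and $S_0$ would have the same core. The term indexed by $(S_0,S)$ is $\lesssim p_Bp_{S'}$. Given $B$, there are $\lesssim1$ choices of $(B_0,S_0)$, and the particles with labels in the span of $B$ have total weight $\sum p_e\le2^r\Lambda/D$.

It follows that the terms with $|S'|\ge2$ contribute $\lesssim L^2D^{-2}$. By \eqref{eq.repeat}, so do the terms with $|S'|=1$ and a repeated label in $S_0$. In the remaining case $|S'|=1$ and the labels of $S_0\cup B$ are distinct. The core of $S$ has more than $m_0$ elements, and deleting a repeated label removes at most two of them. Hence $B$ is rich, and these terms contribute $\lesssim LD^{-2+2\e}$ by Lemma \ref{lm.labels}(b). Inserting the three bounds in \eqref{eq.three} finishes the proof.
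\end{proof}

If the $J_b$ are arcs, we may take every $E_\kappa$ to be the union of the arcs $J_b\pm J_{b'}$. Then $\Pb(\mc N^c)\le\rho L^2D^{-1+\e}$. Since $\prod_bq_{I^b}\ge D^{-2\delta}$, we obtain
\begin{equation}\label{eq.short}
\Big|\E\prod_{b=1}^m\big(F_{I^b}/q_{I^b}-1\big)\Big|\le D^{-1+2\e}.
\end{equation}
The full strength of Lemma \ref{lm.sieve} is needed to show that the set of empty arcs has no approximate period.

\begin{lm}\label{lm.period0}
There is $\gamma_0=\gamma_0(N_0)>0$ such that the following holds. Let $I$ be an arc of length $\ell/D$, where $0<\ell\le\gamma_0L$, and let $A$ be the set of $x$ for which $x+I$ contains no level. Then
\[
\big|\{h:\|h\|\ge\ell/(2D),\ |A\cap(A+h)|>2e^{-5\ell/4}\}\big|\prec D^{-3/2}.
\]
\end{lm}

\begin{proof}
Take $\e=1/100$, an even $m\ge\max(m_1,4)$ and $\gamma_0=\delta/(3m)$. Fix $h$ with $\|h\|\ge\ell/(2D)$. The arc $I'=(I-h)\setminus I$ has length at least $|I|/2$. Put $J=I\cup I'$. For a site $i$ and $a\in[N_i]$ define a window $W$ by $W_\sigma=I$ if $\sigma_i=a$ and $W_\sigma=J$ otherwise. With $z=\int f_W-1$ we have
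\[
|A\cap(A+h)|\le q_W(1+z)\le e^{-5\ell/4}(1+z).
\]
Let $\mc N_0$ be the event that $(\sigma-\tau)\cdot\theta\notin W_\sigma-W_\tau$ for all close $\sigma,\tau$. We claim that
\begin{equation}\label{eq.z}
\E\,\1_{\mc N_0}z^m=O(D^{-2+6\e}).
\end{equation}

Given $x\in\T^m$, say that the set $\{b,b'\}$ clashes if $x_b+x_{b'}\in\kappa\cdot\theta-J-J$ for some $\kappa\in\Delta$, or if $b\ne b'$ and $x_b-x_{b'}\in\pm\kappa\cdot\theta+J-J$ for some $\kappa\in\Delta\cup\{0\}$. Let $n(x)$ be the number of clashes. If the sets $x_b+J$ are not disjoint, then $n(x)>0$. If they are, Lemma \ref{lm.sieve} applies to the windows $x_b+W$ and the event $\mc N_0\cap\{n(x)=0\}$. Since $q_W^{-m}\le D^\e$, the integral
\[
\mc I=\int_{\T^m}\1\{n(x)=0\}\prod_b(f_W(x_b)-1)\,\dd x
\]
satisfies $\E\,\1_{\mc N_0}\mc I\le D^{-2+6\e}$. For fixed $\theta$, a given clash occurs on a set of measure at most $D^{-1+2\e}$, and two different ones on a set of measure at most $D^{-2+4\e}$. Writing $\1\{n=0\}=1-n+O(\1\{n\ge2\})$ and using Young's inequality, we get
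\[
\mc I=z^m+O\big(D^{-1+3\e}(|z|^{m-1}+|z|^{m-2})+D^{-2+5\e}\big)\ge\tfrac12z^m-O(D^{-2+6\e}).
\]
This proves \eqref{eq.z}.

By \eqref{eq.indep}, with probability $1-o(1)$ the points $\kappa\cdot\theta$, where $\kappa$ runs over $0$ and the differences of close labels, are more than $2L/D$ apart. On this event, whatever $h$ is, no such $\kappa\ne0$ has $\kappa\cdot\theta$ in $I-I$ or $I'-I'$, and at most one has $\kappa\cdot\theta\in I'-I$. If there is one, choose $(i,a)$ with $\kappa_{i,a}=1$. Then $\sigma-\tau=\kappa$ forces $W_\sigma=I$, so $\mc N_0$ holds. If there is none, $\mc N_0$ holds for every $(i,a)$. By \eqref{eq.z}, the measure in the lemma, restricted to this event, has expectation $O(MD^{-2+6\e})$.
\end{proof}

\subsection{From short arcs to long arcs}

Fix $N$ with $3\le N\le N_0$. Choose $t_0\ge1$ with $N^{-t_0}\le\gamma_0/2$, and put
\[
c_t=10^{t-t_0}N^{-t_0}/20\quad(1\le t\le t_0),\qquad\e=c_1/2 .
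\]
Take $\delta$ and an even $m\ge m_1$ from Lemma \ref{lm.sieve} applied with $\e/2$, so that the bound in \eqref{eq.short} is $D^{-1+\e}$. Finally, let $j>t_0$ be a constant, large in terms of $N,\delta,m$. Let $j_0$ be $N_0$ times the largest of these numbers $j$ over all $N$. After passing to a subsequence and permuting the sites, we may assume in Theorem \ref{thm.many} that $N_1=\dots=N_j=N$.

In Lemmas \ref{lm.pattern} and \ref{lm.period} we replace the first $j$ sites by CPE sites. The original law has density at most $\rho^j$ with respect to the new one, so events of probability $1-o(1)$ transfer back.

Let $0\le s\le L$ and $\lambda=e^s\le D$, and fix a constant $K$. A window $I$ is \emph{standard} if each $I_\sigma$ is an arc that does not depend on $\sigma_1,\dots,\sigma_j$ and
\[
\{x:D\|x\|\le s/2-K\}\subset I_\sigma\subset\{x:D\|x\|\le s/2+K\}.
\]
Put $s_I=\sum_\sigma|I_\sigma|=s+O(1)$. For $0\le t\le j$, let $f^{(t)}_I$ and $q_I^{(t)}$ denote $f_I$ and $q_I$ for the system formed by the sites $i>t$. Then
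\begin{equation}\label{eq.recursion}
q^{(t)}_I=(1+o(1))e^{-s_I/N^t},\qquad f^{(t-1)}_I(x)=\prod_{a=1}^Nf^{(t)}_I(x-\theta_{t,a}).
\end{equation}

For $R\subset[j]$ let $V_R=\{v\in[N]^j:v_i\le2\text{ for all }i\in R\}$, and let $\E_R$ and $\Pb_R$ denote averaging over the phases of the sites in $R$ only. A \emph{pattern} is a nonempty set $T\subset V_R$ with a standard window $I(v)$ attached to each $v\in T$. Put $\varphi_v=f^{(j)}_{I(v)}-1$ and $\theta(v)=\sum_{i\le j}\theta_{i,v_i}$. For a character $\chi$ of $\T$ define
\[
Z_T=\int_\T\chi(x)\prod_{v\in T}\varphi_v(x-\theta(v))\,\dd x,\qquad\gamma(T)=\frac{|T|}{N^j},\qquad Y_T=\lambda^{-\gamma(T)/2}Z_T .
\]
The following estimate is the heart of the proof.

\begin{lm}\label{lm.pattern}
For every $R$, every pattern $T\subset V_R$ and every $\chi$,
\[
\E_R\big[|Y_T|^2;\ |Z_T|>1/L\big]\prec D^{-1+\e}.
\]
If $|T|\ge m$, then $\E_R|Y_T|^2\prec D^{-1+\e}$.
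\end{lm}

\begin{proof}
We use induction on $|T|$, for all $R$ at once.

\paragraph*{Sparse patterns.}
If $|T|<m$, put $p=m$. If $|T|\ge m$ and $\gamma(T)\le\delta/4$, put $p=2$. In both cases $p|T|\ge m$ and, as $j$ is large, $p\gamma(T)\le\delta/2$. Expand $|Z_T|^p$ as an integral over $x_1,\dots,x_p$. The integrand involves $p|T|$ arcs centred at the points $x_l-\theta(v)$. Any two of these points have uniformly distributed difference. So the arcs overlap with probability $O(L/D)$, and then the integrand is $O(D^\delta)$. When they are disjoint we apply \eqref{eq.short} to the sites $i>j$. This gives $\E|Z_T|^p=O(D^{-1+\e})$, which implies the assertions.

\paragraph*{Doubling a site.}
Now let $\gamma(T)>\delta/4$. Since $\gamma(T)\le(2/N)^{|R|}$, the size of $R$ is bounded in terms of $\delta$. Bessel's inequality for $\1_T$ on $[N]^j$ gives
\[
\sum_{i=1}^j\sum_{a=1}^N\Big(\frac{|\{v\in T:v_i=a\}|}{|T|}-\frac1N\Big)^2\le\frac1{N\gamma(T)} .
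\]
As $j$ is large and $N\ge3$, there is a site $i\notin R$ whose slices $T_a=\{v\in T:v_i=a\}$ all satisfy $|T|/(2N)\le|T_a|<|T|/2$. Put $R'=R\cup\{i\}$. Let $T_a^+\subset V_{R'}$ consist of two copies of $T_a$, with $i$-th coordinate $1$ and $2$, carrying the same windows and the trivial character. Then $m\le|T_a^+|<|T|$ and $\sum_a\gamma(T_a^+)=2\gamma(T)$.

Write $Z_T=\int\chi(x)\prod_ag_a(x-\theta_{i,a})\dd x$, where $g_a$ does not depend on site $i$, and put $r_a(h)=\int g_a(y)g_a(y+h)\dd y$. Then $Z_{T_a^+}=r_a(\theta_{i,1}-\theta_{i,2})$ and
\[
\E_{\{i\}}|Z_T|^2=\iint\chi(x-x')\prod_ar_a(x-x')\,\dd x\,\dd x'\le\E_{\{i\}}\prod_a|Z_{T_a^+}| .
\]
By H\"older's inequality, $\E_{R'}|Y_T|^2\le\max_a\E_{R'}|Y_{T_a^+}|^N$. It therefore suffices to prove, for $Q=T_a^+$, that
\begin{equation}\label{eq.Nth}
\E_{R'}|Y_Q|^N\prec D^{-1+\e}.
\end{equation}
The induction hypothesis gives this with exponent $2$ in place of $N$.

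\paragraph*{From the second moment to the $N$-th.}
Put $d=|R'|$ and $g=\frac12(2/N)^d$. For $l\in R'$ let $X_l$ be the maximum of $|Z_{Q'}|$, with trivial character, over the nonempty $Q'\subset Q$ on which the $l$-th coordinate is constant. By translation invariance $X_l$ does not depend on site $l$. Each such $Q'$ has $\gamma(Q')\le g$. Hence $X_l\le C\lambda^g$ and, by induction,
\begin{equation}\label{eq.Xl}
\E_{R'}[X_l^2;\ X_l>1]\prec\lambda^gD^{-1+\e}.
\end{equation}
We have $\varphi_v^2\le C\lambda^{1/N^j}(2+\varphi_v)$. Split $Q$ according to its $l$-th coordinate, apply the Cauchy--Schwarz inequality, and expand the products of $2+\varphi_v$. This gives $|Y_Q|\le C(1+X_l)$ for each $l$. So, with $X=\min_lX_l$,
\[
\E_{R'}|Y_Q|^N\le C\,\E_{R'}|Y_Q|^2+C\,\E_{R'}[X^N;\ X>1].
\]
If $d=1$, then $X$ does not depend on the site in $R'$, and \eqref{eq.Xl} shows that $X\le1$ with probability tending to one.

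If $d\ge2$, we use the Loomis--Whitney inequality \cite{LW}: if $A_1,\dots,A_d$ are events in a product of $d$ probability spaces and $A_l$ does not depend on the $l$-th factor, then $\Pb(\bigcap A_l)^{d-1}\le\prod\Pb(A_l)$. With \eqref{eq.Xl} it gives
\[
\sup_{x\ge1}x^{2d/(d-1)}\,\Pb_{R'}(X>x)\prec(\lambda^gD^{-1+\e})^{d/(d-1)}.
\]
Integrating up to $x=C\lambda^g$ and using $\lambda\le D$, we get $\E_{R'}[X^N;X>1]\prec D^{-1+\e+b/(d-1)}$, where
\[
b=g\max\{d,\,N(d-1)-d\}-(1-\e).
\]
Now $gd\le4/9$ and $gN(d-1)=(d-1)(2/N)^{d-1}\le8/9$. So $b<0$, and \eqref{eq.Nth} follows.
\end{proof}

Let $W_T$ be defined like $Z_T$, with $1+\varphi_v$ in place of $\varphi_v$. Then $W_T-\int\chi$ is the sum of $Z_{T'}$ over the nonempty $T'\subset T$, and therefore
\begin{equation}\label{eq.W}
\E_R\Big[\big|W_T-{\textstyle\int}\chi\big|^2;\ \big|W_T-{\textstyle\int}\chi\big|>2^{|T|}/L\Big]\prec\lambda^{\gamma(T)}D^{-1+\e}.
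\end{equation}
By \eqref{eq.recursion}, the vertices $v$ with given $v_1,\dots,v_t$ together contribute a translate of $f_I^{(t)}$ to $W_T$.

The loss $D^\e$ in \eqref{eq.W} is too large when $s=L$. We compensate for it by carrying Lemma \ref{lm.period0} over to long arcs.

\begin{lm}\label{lm.period}
Let $s\ge L/2$, let $I_\sigma=\{x:D\|x\|\le s/2-K\}$ for all $\sigma$, and let $A^{(t)}=\{f_I^{(t)}>0\}$. For $1\le t\le t_0$ the set
\[
E_t=\big\{h:\|h\|\ge s/(2D),\ |A^{(t)}\cap(A^{(t)}+h)|>D^{-c_t}q_I^{(t)}\big\}
\]
satisfies $|E_t|\prec D^{-1-c_t}$.
\end{lm}

\begin{proof}
For $t=t_0$ apply Lemma \ref{lm.period0} to the sites $i>t_0$, with $\ell=(s-2K)N^{-t_0}\ge LN^{-t_0}/3$.

We pass from $t+1$ to $t\ge1$. Write $c=c_t$, so that $c_{t+1}=10c$, and put $A=A^{(t+1)}$, $A_h=A\cap(A+h)$ and $q=q_I^{(t+1)}$. Note that $q\le D^{-2c}$. Let $\vartheta=\theta_{t+1,N}$ and
\[
B_h=\bigcap_{a<N}(A_h+\theta_{t+1,a}),\qquad|B_h|=\beta_hq^{N-1}.
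\]
If $h\in E_t$, then $|B_h\cap(A_h+\vartheta)|>D^{-c}q^N$. In particular $h$ belongs to the set $\mc H=\{h:\|h\|\ge s/(2D),\ \beta_h>qD^{-c}\}$.

Apply \eqref{eq.W} with $R=\{1\}$ to the pattern given by $v_1\le2$, $v_2=\dots=v_t=1$, $v_{t+1}<N$. With $h=\theta_{1,2}-\theta_{1,1}$ we have $W_T=\beta_hq^{-(N-1)}$, which exceeds $2$ on $\mc H$ because $N\ge3$. Thus
\begin{equation}\label{eq.beta}
\int_{\mc H}\beta_h^2\,\dd h\prec D^{-1+\e}.
\end{equation}

For $h\in\mc H\setminus E_{t+1}$ we bound in two ways the probability $p(h)$, over $\vartheta$ alone, that $h\in E_t$. Markov's inequality gives
\[
p(h)\le D^cq^{-N}|B_h||A_h|\le\beta_hD^{-9c}.
\]
For the second bound put $w(h_1,h_2)=q^{-3}|A\cap(A+h_1)\cap(A+h_2)|$. This is $W_T$ for $R=\{1,2\}$ and the pattern given by $(v_1,v_2)\in\{(1,1),(2,1),(1,2)\}$, $v_3=\dots=v_{t+1}=1$. So $\|w\1\{w>2\}\|_2\prec q^{-3/2}D^{(-1+\e)/2}$. By the Cauchy--Schwarz inequality,
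\begin{align*}
\int|B_h\cap(A+\vartheta)|^3\dd\vartheta&=q^3\int_{B_h^3}w(x_1-x_2,x_1-x_3)\,\dd x\\
&\le q^3|B_h|^3\Big(2+\frac{\|w\1\{w>2\}\|_2}{|B_h|}\Big).
\end{align*}
We have $|B_h|\ge q^ND^{-c}$, and $q^{-N-3/2}=O(D^{1/2})$ since $(N+3/2)/N^2\le1/2$. So the last bracket is $\prec D^{2c}$, uniformly in $h\in\mc H$. Markov's inequality now gives $\sup_hp(h)/\beta_h^3\prec D^{5c}$.

The geometric mean of the two bounds is $\sup_hp(h)/\beta_h^2\prec D^{-2c}$. With \eqref{eq.beta} and $\e\le c$, the mean of $|E_t|$ over $\vartheta$ is $\prec D^{-1-10c}+D^{-1+\e-2c}\le2D^{-1-c}$.
\end{proof}

We return to CUE sites. Let $\mc F$ be the $\sigma$-field generated by the sites $i\ge2$, and put $H_I=\{x:F_{x+I}=1\}$.

\begin{lm}\label{lm.moments}
For standard windows $I,I'$ we have, in probability,
\begin{gather*}
e^{s_I}\,\E\big[|H_I|\,\big|\,\mc F\big]\longrightarrow1,\\
e^{s_I+s_{I'}}\,\E\big[|\{(x,x')\in H_I\times H_{I'}:\|x-x'\|\ge s/(2D)\}|\,\big|\,\mc F\big]\longrightarrow1 .
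\end{gather*}
\end{lm}

\begin{proof}
Put $f=f_I^{(1)}$ and $f'=f^{(1)}_{I'}$. By \eqref{eq.W} with $R=\emptyset$ and $\gamma(T)=1/N$, each Fourier coefficient of $f$ converges to that of the constant $1$. So the determinant in \eqref{eq.heine} tends to $1$, and the first assertion follows from \eqref{eq.recursion}.

Up to a factor $1+o(1)$, the second quantity is $\int_{\|h\|\ge s/(2D)}d(h)\dd h$, where $d(h)$ is the determinant \eqref{eq.heine} for the function $f(\cdot)f'(\cdot+h)$. Let $w(h)$ be the integral of that function, so that $0\le d\le w^N$. By \eqref{eq.W} with $R=\{1\}$ and $T=V_R$, we have $d\to1$ in measure, and
\[
\int w^2\1\{w>2\}\prec\lambda^{2/N}D^{-1+\e}.
\]
It remains to show that $\mc I=\int_{\|h\|\ge s/(2D)}w^N\1\{w>2\}$ tends to $0$. With probability tending to one, $w\le C\lambda^{1/N}$ everywhere. Hence $\mc I\prec\lambda D^{-1+\e}$, which is enough when $s<L/2$. When $s\ge L/2$, we also have $w(h)\le C\lambda^{1/N}D^{-c_1}$ for $h\notin E_1$ in the domain of integration. Lemma \ref{lm.period} then gives $\mc I\prec\lambda D^{-1+\e-c_1}+\lambda D^{-1-c_1}\le2D^{-\e}$.
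\end{proof}

\subsection{Proof of Theorem \ref{thm.many}}

\begin{proof}[Proof of part (b)]
Fix $u>0$. Take the constant windows $I=[-s/2,s/2]/D$ and $I'=[-s/2-u,s/2]/D$, and put $H=H_I\setminus H_{I'}$. The $k$-th gap meets $H$ in an arc of length $\min(u,(s_k-s)_+)/D$. So
\[
|\{k:s_k>s+u\}|\le D|H|/u\le|\{k:s_k>s\}| .
\]
Two points of $H$ at distance less than $s/(2D)$ lie in the same gap, so such pairs have measure at most $u|H|/D$. By Lemma \ref{lm.moments}, the conditional mean of $e^s|H|$ tends to $1-e^{-u}$. Its conditional variance tends to $0$, because $e^s/D\to0$. Hence $e^s|H|\to1-e^{-u}$ in probability. Apply this at $s$ for the lower bound and at $s-u$ for the upper bound, using the trivial bound $D$ when $s<u$. Then let $u\to0$.
\end{proof}

\begin{proof}[Proof of part (a)]
We take $s=L$, and call $s_k-L$ the \emph{excess} of the $k$-th gap. Fix $\psi$ and $y_0$ as in \eqref{eq.poisson}, and put $\Lambda=\int(1-e^{-\psi})e^{-y}\dd y$.

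\paragraph*{The surroundings of a large gap.}
Fix $n\ge1$. Call $(\sigma_{j+1},\dots,\sigma_{j+n})$ the \emph{colour} of the level $\sigma\cdot\theta$, and let $\mc C$ be the set of colours. For $x\in\T$ and $c\in\mc C$, write the distances from $x$ to the nearest levels of colour $c$ on its left and right as $(L/2+\alpha_c)/D$ and $(L/2+\beta_c)/D$. Put $\omega(x)=(\alpha,\beta)$. The gap containing $x$ has excess
\[
y(\omega)=\min\alpha+\min\beta ,
\]
and it determines $\omega$ up to the shifts $(\alpha+z,\beta-z)$, $z\in\R$. The condition $|\min\alpha-\min\beta|<1$ selects an arc of length $1/D$ around its midpoint.

Up to a null set, $\{x:\omega(x)>\omega_0\text{ coordinatewise}\}$ is $H_I$ for a standard window. So Lemma \ref{lm.moments} says that the image of $D\,\dd x$ under $\omega$ has conditional mean converging, on every orthant, to
\[
\nu=\bigotimes_{c\in\mc C}|\mc C|^{-2}e^{-(\alpha_c+\beta_c)/|\mc C|}\,\dd\alpha_c\,\dd\beta_c ,
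\]
and that the corresponding measure for distant pairs converges to $\nu\otimes\nu$. Let $\bar\nu$ be the restriction of $\nu$ to $\{|\min\alpha-\min\beta|<1\}$. Summing over gaps $\Gamma$, we obtain, in probability,
\begin{equation}\label{eq.twomoments}
\E\Big[\sum_\Gamma g(\Gamma)\,\Big|\,\mc F\Big]\to\int g\,\dd\bar\nu,\qquad
\E\Big[\sum_{\Gamma\ne\Gamma'}g(\Gamma,\Gamma')\,\Big|\,\mc F\Big]\to\iint g\,\dd\bar\nu\,\dd\bar\nu .
\end{equation}
This holds for bounded, almost everywhere continuous $g$ which, in each argument, are shift invariant and vanish when $y$ is below some constant.

Under $\bar\nu$ the excess has density $e^{-y}$. Given $y$, the \emph{offsets} $\alpha_c-\min\alpha$ are the first arrivals of the colours in a unit rate Poisson process on $[0,\infty)$, with a point added at $0$ and independent uniform colours. The offsets $\beta_c-\min\beta$ form an independent copy. Moreover, for every $u\in\R^{\mc C}$ and shift invariant $g\ge0$,
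\begin{equation}\label{eq.invariance}
\int g(\alpha-u,\beta+u)\,\dd\bar\nu=\int g\,\dd\bar\nu .
\end{equation}
Indeed, this translation preserves $\nu$, and every translate of the set defining $\bar\nu$ meets each line of shifts in an interval of $z$ of length one.

\paragraph*{Perturbing the phases.}
Fix $t>0$. Take independent standard Gaussians $\xi_{i,a}$ for $j<i\le j+n$, with site averages $\bar\xi_i$, and put
\[
\theta'_{i,a}=\theta_{i,a}+\frac1D\Big(\frac{t}{n(1-1/N_i)}\Big)^{1/2}(\xi_{i,a}-\bar\xi_i).
\]
The other phases are unchanged. Since translation is continuous in $L^1$, the laws of $(\theta',\xi)$ and $(\theta,\xi)$ are at total variation distance $o(1)$. So it is enough to prove \eqref{eq.poisson} for $\theta'$.

Levels of colour $c$ move by $u_c/D$, where $u$ is a centred Gaussian vector with $\E u_c^2=t$. For two independent uniform colours, the correlation coefficient of their displacements is an average of $n$ independent centred variables bounded by $1$. It therefore exceeds $n^{-1/4}$ in modulus with probability at most $n^{-1/2}$.

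With probability $1-o(1)$ we have $\max|u_c|<\sqrt L$. Then no level crosses the midpoint of a gap with spacing above $L/2$, whether we pass from $\theta$ to $\theta'$ or back. Such gaps can thus be followed in both directions, and a gap of $\theta$ acquires the excess
\[
y^u(\omega)=\min_c(\alpha_c-u_c)+\min_c(\beta_c+u_c).
\]
The offsets on either side have intensity at most $\delta_0+\dd a$. A union bound therefore shows that, given $y$, the probability of $|y^u-y|>z$ is at most $C_te^{-z^2/(8t)}$. Hence
\[
e_K=\int\1\{y>y_0\}\,\Pb_u(|y^u|\ge K-1)\,\dd\bar\nu\longrightarrow0\qquad(K\to\infty),
\]
uniformly in $n$. Let $\mc G$ be the set of gaps of $\theta$ with $|y|<K$. Exchange the roles of $\theta$ and $\theta'$ and use \eqref{eq.twomoments} with a continuous cutoff. We find that, outside an event of probability $e_K+o(1)$, every gap of $\theta'$ with excess above $y_0$ comes from $\mc G$. It remains to evaluate $\E\exp(-\sum_{\Gamma\in\mc G}\psi(y^u(\Gamma)))$.

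\paragraph*{Different gaps move independently.}
Put $p(\omega)=\E_u[1-e^{-\psi(y^u(\omega))}]$. Call an entry $\alpha_c$ or $\beta_c$ \emph{near} if its offset is at most $K$. An entry with offset $a$ overtakes the minimal one with probability at most $2e^{-a^2/(8t)}$. By \eqref{eq.twomoments}, the conditional expected number of $\Gamma\in\mc G$ for which $y^u$ changes when the minima are restricted to near entries is at most $C_te^{K-K^2/(8t)}$ in the limit.

Again by \eqref{eq.twomoments}, the total number of near entries of gaps in $\mc G$ has limiting conditional mean $O_K(1)$. The number of pairs of them, from the same gap or from different gaps, whose displacements have correlation above $n^{-1/4}$ in modulus has limiting conditional mean $O_K(n^{-1/2})$. A Gaussian vector of bounded dimension whose correlations tend to zero approaches the product of its marginals in total variation. Consequently
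\[
\limsup_{n\to\infty}\limsup_{M\to\infty}\E\Big|\E_u\prod_{\Gamma\in\mc G}e^{-\psi(y^u(\Gamma))}-\prod_{\Gamma\in\mc G}(1-p(\Gamma))\Big|\le C_te^{K-K^2/(8t)}.
\]

\paragraph*{Conclusion.}
Put $\zeta=\int p^2\dd\bar\nu$. By \eqref{eq.twomoments}, the conditional mean of $\sum_{\mc G}p$ tends to $\int_{|y|<K}p\,\dd\bar\nu$, which by \eqref{eq.invariance} is within $e_K$ of $\Lambda$. Its conditional variance and the conditional mean of $\sum_{\mc G}p^2$ both have limits at most $\zeta$. Since $|\prod(1-p)-e^{-\sum p}|\le\sum p^2$,
\[
\limsup_{M\to\infty}\Big|\E\prod_{\Gamma\in\mc G}(1-p(\Gamma))-e^{-\Lambda}\Big|\le e_K+\sqrt\zeta+\zeta .
\]
Finally, $p^2\le\Pb(y^u>y_0,\ y^{u'}>y_0)$ for an independent copy $u'$ of $u$, so \eqref{eq.invariance} gives
\[
\zeta\le\int\1\{y>y_0\}\,\Pb_u\big(y^{\sqrt2u}>y_0\big)\,\dd\bar\nu .
\]
For fixed $l$, the displacements of the first $l$ Poisson points on each side become independent $N(0,t)$ variables as $n\to\infty$. With probability at least $1-2^{1-l}$ some point on each side moves inwards, and then $y^{\sqrt2u}\to-\infty$ as $t\to\infty$. Hence $\lim_{t\to\infty}\limsup_{n\to\infty}\zeta=0$. Letting $M$, $n$, $K$ and $t$ tend to infinity, in this order, proves \eqref{eq.poisson}.
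\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem{BB} G. Ben Arous and P. Bourgade, Extreme gaps between eigenvalues of random matrices, \emph{Ann. Probab.} 41 (2013).

\bibitem{BT} M. V. Berry and M. Tabor, Level clustering in the regular spectrum, \emph{Proc. R. Soc. Lond. A} 356 (1977).

\bibitem{BL} M. Biskup and O. Louidor, Extreme local extrema of two-dimensional discrete Gaussian free field, \emph{Comm. Math. Phys.} 345 (2016).

\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, A relative Szemer\'edi theorem, \emph{Geom. Funct. Anal.} 25 (2015).

\bibitem{EH} P. Erd\H{o}s and R. R. Hall, Some new results in probabilistic group theory, \emph{Comment. Math. Helv.} 53 (1978).

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, Probabilistic methods in group theory, \emph{J. Analyse Math.} 14 (1965).

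\bibitem{FW} R. Feng and D. Wei, Large gaps of CUE and GUE, arXiv:1807.02149.

\bibitem{Go} W. T. Gowers, Hypergraph regularity and the multidimensional Szemer\'edi theorem, \emph{Ann. of Math.} 166 (2007).

\bibitem{Kl} B. Klartag, Poisson approximation of random lattices, arXiv:2605.10479.

\bibitem{Li} T. M. Liggett, Random invariant measures for Markov chains, and independent particle systems, \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978).

\bibitem{LW} L. H. Loomis and H. Whitney, An inequality related to the isoperimetric inequality, \emph{Bull. Amer. Math. Soc.} 55 (1949).

\bibitem{MT} J. Ma and Q. Tang, An Erd\H{o}s problem on random subset sums in finite abelian groups, arXiv:2602.05768.

\bibitem{Me} M. L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.

\bibitem{Od} A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors, \emph{J. Combin. Theory Ser. A} 47 (1988).

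\bibitem{Ro} B. A. Rogozin, An estimate for concentration functions, \emph{Theory Probab. Appl.} 6 (1961).

\bibitem{Sch} W. M. Schmidt, The measure of the set of admissible lattices, \emph{Proc. Amer. Math. Soc.} 9 (1958).

\bibitem{STKZ} M. Smaczy\'nski, T. Tkocz, M. Ku\'s and K. \.Zyczkowski, Extremal spacings between eigenphases of random unitary matrices and their tensor products, \emph{Phys. Rev. E} 88 (2013), 052902.

\bibitem{Tk} T. Tkocz, A note on the tensor product of two random unitary matrices, \emph{Electron. Commun. Probab.} 18 (2013).

\bibitem{TSKZZ} T. Tkocz, M. Smaczy\'nski, M. Ku\'s, O. Zeitouni and K. \.Zyczkowski, Tensor products of random unitary matrices, \emph{Random Matrices Theory Appl.} 1 (2012); arXiv:1203.3818.

\end{thebibliography}

\end{document}
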